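\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ls}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that Borel automorphisms without finite invariant
measures have two-set generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Hochman's theorem that a Borel
automorphism with no invariant probability measure has a two-set
generator. We show that the $\sigma$-algebra of such a system is
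generated by a sequence of sets whose lower densities along orbits
decay as fast as we please, and that any such sequence can be encoded
in a single set. The proof uses no entropy, no ergodic theorem and no
earlier generator theorem. It also gives embeddings into mixing shifts
of finite type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and statement of results}

A \emph{Borel system} $(X,\B,T)$ is a standard Borel space together
with a Borel automorphism. A Borel partition of $X$ is a
\emph{generator} if its translates under the powers of $T$ generate
$\B$. No exceptional set is allowed, so the itinerary through the
partition must identify every point.

If null sets for a given ergodic measure may be discarded, the size of
generators is well understood. An invariant probability measure of
entropy less than $\log k$ has a $k$-set generator, by Krieger
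\cite{Krieger}, and one of infinite entropy has no finite generator. A
non-singular measure with no equivalent invariant probability measure
has a two-set generator, by Krengel \cite{Krengel} and Kuntz
\cite{Kuntz}.

In the Borel category, Weiss \cite{Weiss} constructed countable
generators for systems without periodic points, and asked whether
finite ones exist when there is no invariant probability measure; see
also \cite{JKL}. Tserunyan \cite{Tserunyan} proved that they do for
continuous actions of countable groups on $\sigma$-compact spaces.
Hochman then settled Weiss's question in full.

\begin{thm}[Hochman \cite{Hochman}]\label{thm:main}
If a Borel system $(X,\B,T)$ has no invariant probability measure,
then there is a set $G\in\B$ such that $\{G,X\setminus G\}$ is a
generator.
\end{thm}

The purpose of this paper is to give a short proof of this theorem. We
also recover the following form of it from \cite{Hochman}. It is the
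one which is combined there with \cite{HochmanFull} to obtain $k$-set
generators under an entropy bound, and to classify hyperbolic-like
systems.

\begin{cor}\label{cor:sft}
Let $(X,\B,T)$ be as in Theorem \ref{thm:main}, and let $Y$ be a mixing
shift of finite type with more than one point. Then there is an
equivariant Borel injection $X\to Y$.
\end{cor}

\subsection{Structure of the proof of Theorem \ref{thm:main}}

For $x\in X$ and $A\in\B$ write
\[
S_N(x,A)=\frac1N\sum_{i=0}^{N-1}1_A(T^ix),
\qquad
\ls(x,A)=\liminf_{N\to\infty}S_N(x,A).
\]
The lower density $\ls$ is the only statistic we use, and it will never
matter whether the averages converge.

\begin{defn}
A set $A\in\B$ is \emph{$\eps$-sparse} if $\ls(x,A)<\eps$ for every
$x\in X$.
\end{defn}

The theorem follows from two independent statements. The first is
where the absence of invariant measures is exploited.

\begin{prop}[Covering]\label{prop:cover}
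Suppose that $(X,\B,T)$ has no invariant probability measure. For any
positive numbers $\eps_1,\eps_2,\ldots$ there are $\eps_n$-sparse sets
$A_n$ with $X=\bigcup_{n=1}^\infty A_n$.
\end{prop}

\begin{prop}[Coding]\label{prop:code}
Suppose that $(X,\B,T)$ has no periodic points, and that $B_n$ is
$400^{-n}$-sparse for $n=1,2,\ldots$. Then there is a set $G\in\B$
such that every $B_n$ lies in the $\sigma$-algebra generated by
$\{T^iG\}_{i\in\Z}$.
\end{prop}

The first lets us cut a countable generating family into sparse pieces,
and the second encodes all the pieces in one set.

To prove Proposition \ref{prop:cover} we realize $X$ as a $G_\delta$
set in a compact system, where it is null for every limit of empirical
measures, and take differences of closed subsets of its open
neighborhoods (Section \ref{sec:cover}). To prove Proposition
\ref{prop:code} we observe that a sparse set can be described by
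attaching two bits to each point of a marker set, and that one binary
sequence has room for a nested sequence of marker sets together with
their bits (Section \ref{sec:code}).

\subsection{Further remarks}

The proof in \cite{Hochman} starts from Nadkarni's theorem
\cite{Nadkarni} and the countable generator theorem. It separates the
points into null, divergent and deficient ones, and proves a generator
theorem for each kind. The divergent case rests on Bishop's upcrossing
inequality, and the deficient case on a version of Krieger's theorem
for empirical entropy. A last step reduces the number of sets to two.
None of these steps is needed here. There are two reasons. First, lower
density is superadditive, and this is enough to make the increments of
an increasing sequence of sets small, so divergence need not be treated
separately. Second, we are free to make the sets so sparse that a very
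wasteful code suffices, so no words have to be counted.

Several ideas are borrowed. The plan of covering the space infinitely
often by sets of small density, and moving their data along orbits to
reserved locations, is from \cite[Section 4]{Hochman}; related codings
appear in \cite{Tserunyan} and \cite{Seward}. The grouping of sets in
the proof of Proposition \ref{prop:cover} resembles the merging of
atoms in \cite[Section 7.2]{Hochman}, and the compactness step is the
Krylov--Bogolyubov argument. The three lemmas of Section
\ref{sec:prelim} are known, and are proved for completeness. In
particular, Lemma \ref{lem:marker} is the maximal independent set
construction of \cite{KST}, and Lemma \ref{lem:inject} is a form of
\cite[Lemma 3.8]{Hochman}, proved by the bracket matching familiar from
Meshalkin's code \cite{Meshalkin}. Lemma \ref{lem:nest} combines
synchronizing words, which are standard in generator constructions,
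with the successive filling of holes used for Toeplitz sequences
\cite{JacobsKeane}.

Hochman and Seward have announced an extension of Theorem
\ref{thm:main} to all countable groups; see \cite{FKSV} and \cite{CU}.
We know of no available account of their argument, so our comparison is
with \cite{Hochman}. We treat only actions of $\Z$.

\section{Notation and conventions}\label{sec:notation}

We write $\N=\{1,2,\ldots\}$. A system is \emph{free} if it has no
periodic points. The smallest $T$-invariant $\sigma$-algebra containing
sets $A,A',\ldots$ is denoted $\sigma_T(A,A',\ldots)$.

The function $x\mapsto\ls(x,A)$ is Borel and $T$-invariant. Its value
at $x$ is monotone in $A$, and depends only on the intersection of $A$
with the orbit of $x$. Since $\liminf$ is superadditive,
\begin{equation}\label{eq:diff}
\ls(x,A'\setminus A)\le\ls(x,A')-\ls(x,A)
\qquad\text{for }A\subseteq A'.
\end{equation}
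Lower density is not subadditive in general. It is subadditive on
translates of a single set, because
$|S_N(x,T^iA)-S_N(x,A)|\le|i|/N$. Thus
\begin{equation}\label{eq:translates}
\ls\Bigl(x,\bigcup_{i\in I}T^iA\Bigr)\le|I|\cdot\ls(x,A)
\qquad\text{for finite }I\subseteq\Z.
\end{equation}

A set $M\in\B$ is \emph{$N$-separated} if $M\cap T^iM=\emptyset$ for
$0<i<N$. It is \emph{$L$-dense} if it meets
$\{x,Tx,\ldots,T^{L-1}x\}$ for every $x\in X$. If $M$ is $L$-dense then
$\ls(x,M)\ge1/L$ for all $x$, and the first return map $T_M$ is a Borel
automorphism of $M$, which is free if $T$ is. For Borel $A\subseteq M$
we have
\begin{equation}\label{eq:induced}
T_M^{\pm1}A=\bigcup_{r\ge1}\Bigl((M\cap T^{\pm r}A)\setminus
\bigcup_{0<i<r}T^{\pm i}M\Bigr)\in\sigma_T(M,A).
\end{equation}

\section{Preliminary constructions}\label{sec:prelim}

\subsection{A compact model}

We use three textbook facts from \cite{Kechris}. A Borel automorphism
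of a standard Borel space is a homeomorphism for some Polish topology
with the given Borel sets (13.11 and 13.12). Every Polish space embeds
topologically in the Hilbert cube (4.14). A Polish subspace of a
metrizable space is a $G_\delta$ subset of it (3.11).

\begin{lem}\label{lem:model}
Every Borel system is isomorphic to the restriction of a homeomorphism
of a compact metric space to an invariant $G_\delta$ set.
\end{lem}

\begin{proof}
Give $X$ a Polish topology as above, and let $\eta:X\to Q$ be a
topological embedding in the Hilbert cube. The map
$x\mapsto(\eta(T^ix))_{i\in\Z}$ is a topological embedding of $X$ in
$Q^\Z$ which carries $T$ to the shift. Its image is invariant and
Polish, and hence $G_\delta$.
\end{proof}

\subsection{A marker lemma}

\begin{lem}\label{lem:marker}
For every $N\in\N$, a free Borel system contains a Borel set that is
$N$-separated and $(2N-1)$-dense.
\end{lem}

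\begin{proof}
Let $\{P_j\}_{j\in\N}$ be an algebra of Borel sets that separates
points. The sets $W_j=P_j\setminus\bigcup_{0<i<N}T^{-i}P_j$ are
$N$-separated, and by freeness they cover $X$. Define recursively
\[
V_j=W_j\setminus\bigcup_{l<j}\ \bigcup_{|i|<N}T^iV_l,
\]
and let $M=\bigcup_jV_j$. Then $M$ is $N$-separated. Also
$\bigcup_{|i|<N}T^iM$ contains every $W_j$, so it equals $X$, and $M$
is $(2N-1)$-dense.
\end{proof}

\subsection{Injections along orbits}

\begin{lem}\label{lem:inject}
Let $F,M\in\B$ satisfy $\ls(x,F)<\ls(x,M)$ for all $x\in X$. Then there
is a $\sigma_T(F,M)$-measurable function $t:F\to\{0,1,2,\ldots\}$ such
that $f(x)=T^{t(x)}x$ is an injection from $F$ into $M$.
\end{lem}

\begin{proof}
Let $g=1_F-1_M$. For $x\in F$ let $t(x)$ be the least $t\ge0$ such that
\[
g(x)+g(Tx)+\cdots+g(T^tx)\le0.
\]
It exists, since otherwise $S_N(x,F)>S_N(x,M)$ for all $N$, and it is
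$\sigma_T(F,M)$-measurable. If $t(x)=0$ then $x\in F\cap M$. If
$t(x)>0$ then the preceding partial sum is at least $1$, so the last
term is $-1$. In both cases $f(x)\in M$, and the sum up to $t(x)$ is
exactly $0$.

Suppose that $f(x)=f(y)$ with $x\ne y$. Then $t(x)\ne t(y)$, say
$j=t(x)-t(y)>0$, and $y=T^jx$. Subtracting the zero sum for $y$ from
the zero sum for $x$ gives $g(x)+\cdots+g(T^{j-1}x)=0$. As $j-1<t(x)$,
this contradicts the minimality of $t(x)$.
\end{proof}

\section{A covering theorem for systems without invariant measures}
\label{sec:cover}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
By Lemma \ref{lem:model} we may assume that $T$ is a homeomorphism of a
compact metric space $K$, and that $X$ is an invariant subset of the
form $\bigcap_mU_m$, where $U_1\supseteq U_2\supseteq\cdots$ are open.
Write each $U_m$ as the union of closed sets
\[
\emptyset=C_{m,0}\subseteq C_{m,1}\subseteq C_{m,2}\subseteq\cdots,
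\]
and for $x\in X$ consider the increasing limit
\[
\rho_m(x)=\lim_{k\to\infty}\ls(x,C_{m,k}).
\]

We claim that $\rho_m(x)\to0$ as $m\to\infty$, for every $x\in X$. Fix
$x$. By compactness, the measures $\frac1N\sum_{i<N}\delta_{T^ix}$
converge weakly along some sequence $N_j\to\infty$ to a probability
measure $\mu$ on $K$, which is invariant because $T$ is continuous. We
must have $\mu(X)=0$, for otherwise the normalized restriction of $\mu$
would be an invariant probability measure on $X$. Since $C_{m,k}$ is
closed, weak convergence gives
\[
\ls(x,C_{m,k})\le\limsup_{j\to\infty}S_{N_j}(x,C_{m,k})
\le\mu(C_{m,k})\le\mu(U_m).
\]
Hence $\rho_m(x)\le\mu(U_m)\to\mu(X)=0$, as claimed. The measure $\mu$
is not used again, so it need not depend measurably on $x$.

Let $m(x)$ be the least $m$ with $\rho_m(x)<\eps_1$, and let
$k_0(x)=0$. For $n\ge1$ let $k_n(x)$ be the least integer greater than
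$k_{n-1}(x)$ for which
\begin{equation}\label{eq:choice}
\rho_{m(x)}(x)-\ls\bigl(x,C_{m(x),k_n(x)}\bigr)<\eps_{n+1}.
\end{equation}
By the choice of $m(x)$, this inequality holds for $n=0$ as well. The
integer-valued functions $m,k_0,k_1,\ldots$ are Borel and
$T$-invariant. Abbreviate $C^x_n=C_{m(x),k_n(x)}$, and define Borel
sets
\[
A_n=\{x\in X\,:\,x\in C^x_n\setminus C^x_{n-1}\},\qquad n\in\N.
\]
They cover $X$, because $C^x_0=\emptyset$ and the sets $C^x_n$ increase
to $U_{m(x)}$, which contains $x$. By invariance, $A_n$ agrees with
$C^x_n\setminus C^x_{n-1}$ on the whole orbit of $x$. Therefore, by
\eqref{eq:diff} and \eqref{eq:choice},
\[
\ls(x,A_n)\le\ls(x,C^x_n)-\ls(x,C^x_{n-1})
\le\rho_{m(x)}(x)-\ls(x,C^x_{n-1})<\eps_n.\qedhere
\]
\end{proof}

\section{A coding theorem for sparse sets, and the end of the proof}
\label{sec:code}

\subsection{Moving a sparse set onto markers}

We describe a sparse set $B$ by two subsets of a marker set. The first
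locates $B$ roughly, by determining a set $F\supseteq B$ which is still
sparse enough to be injected into the markers. The second records which
points of $F$ belong to $B$.

\begin{lem}\label{lem:move}
If $M$ is $L$-dense and $B$ is $1/(2L^2)$-sparse, then there are Borel
sets $D,E\subseteq M$ such that $B\in\sigma_T(M,D,E)$.
\end{lem}

\begin{proof}
Let
\[
D=M\cap\bigcup_{0\le i<L}T^iB,\qquad F=\bigcup_{0\le i<L}T^{-i}D.
\]
Since $M$ is $L$-dense, $B\subseteq F$. Since
$F\subseteq\bigcup_{|i|<L}T^iB$, inequality \eqref{eq:translates} gives
\[
\ls(x,F)\le(2L-1)\,\ls(x,B)<1/L\le\ls(x,M)\qquad\text{for all }x\in X.
\]
Let $t$ and $f:F\to M$ be given by Lemma \ref{lem:inject}. The sets
$F_i=\{x\in F:t(x)=i\}$ belong to
$\sigma_T(F,M)\subseteq\sigma_T(M,D)$. Let
$E=f(B)=\bigcup_{i\ge0}T^i(B\cap F_i)$, which is a Borel subset of $M$.
As $f$ is injective,
\[
B=f^{-1}(E)=\bigcup_{i\ge0}(F_i\cap T^{-i}E)\in\sigma_T(M,D,E).\qedhere
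\]
\end{proof}

\subsection{Coding nested markers}

\begin{lem}\label{lem:nest}
A free Borel system contains $13^n$-dense sets $M_n$, $n\in\N$, with
the following property. For any Borel sets $D_n,E_n\subseteq M_n$ there
is a set $G\in\B$ such that $M_n,D_n,E_n\in\sigma_T(G)$ for all $n$.
\end{lem}

\begin{proof}
Let $M_0=X$. Given a $13^{n-1}$-dense set $M_{n-1}$, let $R_n$ be the
first return map to it, and use Lemma \ref{lem:marker} to choose
$M_n\subseteq M_{n-1}$ which is $7$-separated and $13$-dense for $R_n$.
Then $M_n$ is $13^n$-dense for $T$.

\emph{Encoding.} Given $D_n,E_n\subseteq M_n$, let
\[
G_n=R_n^{-3}M_n\cup R_n^{-2}M_n\cup R_n^{-1}M_n\cup R_nD_n\cup R_n^2E_n,
\qquad G=\bigcup_{n=1}^\infty G_n.
\]
By separation, $G_n\subseteq M_{n-1}\setminus M_n$. These differences
are pairwise disjoint, so $G$ agrees with $G_n$ on
$M_{n-1}\setminus M_n$.

Fix $n$, and read the values of $1_G$ along an $R_n$-orbit in
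$M_{n-1}$. The result is a concatenation of blocks, one for each point
$x\in M_n$ on the orbit, of the form
\[
1\;1\;1\;c\;d\;e\;\underbrace{0\cdots0}_{r-6}.
\]
Here $r\ge7$ is the return time of $x$ to $M_n$ under $R_n$, the letter
$c$ occupies the position of $x$, and $d=1_{D_n}(x)$, $e=1_{E_n}(x)$.
The value of $c$ is determined by later levels and is irrelevant here.

\emph{Decoding.} Every block ends in $0$, so three consecutive $1$s lie
within the first six letters of a single block. The first of them is
then among the first four letters of the block, and it is preceded by a
$0$ exactly when it is the first letter. Thus the points of $M_n$ are
exactly those immediately preceded, along the $R_n$-orbit, by the word
$0111$. Writing $H=G\cap M_{n-1}$, we have shown that
\begin{gather*}
M_n=(R_nH\cap R_n^2H\cap R_n^3H)\setminus R_n^4H,\\
D_n=M_n\cap R_n^{-1}H,\qquad E_n=M_n\cap R_n^{-2}H.
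\end{gather*}
By \eqref{eq:induced}, if $M_{n-1}\in\sigma_T(G)$ then
$M_n,D_n,E_n\in\sigma_T(G)$. Since $M_0=X$, the lemma follows by
induction.
\end{proof}

\subsection{Constructing the generator}

\begin{proof}[Proof of Proposition \ref{prop:code}]
Take the sets $M_n$ of Lemma \ref{lem:nest}. Since
$400^n\ge2\cdot13^{2n}$, Lemma \ref{lem:move} gives
$D_n,E_n\subseteq M_n$ with $B_n\in\sigma_T(M_n,D_n,E_n)$. The set $G$
from Lemma \ref{lem:nest} then satisfies $B_n\in\sigma_T(G)$ for all
$n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The system is free, since the uniform measure on a periodic orbit would
be invariant. Let $P_1,P_2,\ldots$ generate $\B$, and partition $\N$
into infinite sets $I_1,I_2,\ldots$. For each $j$, Proposition
\ref{prop:cover} gives a cover $\{A_n\}_{n\in I_j}$ of $X$ in which
$A_n$ is $400^{-n}$-sparse. For $n\in I_j$ let $B_n=A_n\cap P_j$. Then
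$B_n$ is $400^{-n}$-sparse, and
\[
P_j=\bigcup_{n\in I_j}B_n.
\]
By Proposition \ref{prop:code} there is a set $G\in\B$ such that
$\sigma_T(G)$ contains every $B_n$. It therefore contains every $P_j$,
and so equals $\B$.
\end{proof}

\begin{rem}
Nadkarni's theorem \cite{Nadkarni}, which we have not used, follows
from the same ingredients. Suppose there is no invariant probability
measure, and use Proposition \ref{prop:cover} to partition $X$ into
$400^{-n}$-sparse sets $A_n$. With $M_n$ as in the proof of Lemma
\ref{lem:nest}, the set $M_n\setminus M_{n+1}$ is $(2\cdot13^n)$-dense,
so Lemma \ref{lem:inject} injects $A_n$ into it. Together these maps
form a Borel injection $X\to M_1$ which keeps each point in its orbit.
Its image misses $X\setminus M_1$, and this set meets every orbit.
\end{rem}

\section{Proof of Corollary \ref{cor:sft}}

As in \cite[Section 4.4]{Hochman}, we apply the theorem to an induced
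map and spell out the resulting symbols between returns.

Up to conjugacy, $Y$ is the space of bi-infinite edge paths in a finite
directed graph with primitive adjacency matrix \cite[Sections 2.3 and
4.5]{LindMarcus}. Fix a vertex $v$. By a \emph{loop} we mean a
non-empty path from $v$ to $v$, and we call it \emph{prime} if it does
not visit $v$ in between. Since the matrix is primitive and $Y$ is not
a single point, there is an $n_0\in\N$ such that there are at least two
loops of each length $\ge n_0$. In particular there are two distinct
prime loops $p,q$.

Write $|w|$ for the length of a path $w$, and put $r=n_0+|q|$ and
$N=(r+1)|p|+2|q|+n_0$. For each $\ell\ge N$ and $a\in\{0,1\}$, division
with remainder by $|q|$ lets us fix a loop of length $\ell$ of the form
\[
w_{\ell,a}=p^{\,r+a}\,q\,u\,q^{\,j},
\]
where $j\ge1$ and $u$ is a loop with $n_0\le|u|<r$. A bi-infinite
concatenation of such words can be parsed as follows. Cut it into prime
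loops at its visits to $v$. Each $u$ consists of fewer than $r$ prime
loops, so the maximal runs of at least $r$ consecutive copies of $p$
are exactly the prefixes $p^{\,r+a}$. These runs show where each word
begins, and their lengths give the bits $a$.

By Lemma \ref{lem:marker}, choose an $N$-separated, $(2N-1)$-dense set
$M\subseteq X$. Its return time $\ell:M\to\N$ satisfies
$N\le\ell<2N$. If $\nu$ were a $T_M$-invariant probability measure,
then
\[
A\mapsto\int_M\ \sum_{i=0}^{\ell(y)-1}1_A(T^iy)\,d\nu(y)
\]
would be a finite, non-zero, $T$-invariant measure. So there is no such
$\nu$, and Theorem \ref{thm:main} gives a generator
$\{G,M\setminus G\}$ for $T_M$.

For $x\in X$, define $\pi(x)\in Y$ by writing the word
$w_{\ell(y),1_G(y)}$ starting at coordinate $i$ whenever
$y=T^ix\in M$. The map $\pi$ is Borel and equivariant. Suppose that
$\pi(x)=\pi(x')$. By the parsing above, $x$ and $x'$ visit $M$ at the
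same times, with the same values of $1_G$. If $i$ is one of these
times, then $T^ix$ and $T^ix'$ have the same $T_M$-itinerary through a
generator, so they are equal. Hence $x=x'$.\qed

\end{document}
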